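\documentclass{svjour3}
\smartqed
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Global Stability of Fixed Points in Generalized Fractional Maps of the Orders $0<\alpha<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The known stability criterion for a fixed point of a generalized fractional map is linear and local. We prove that it also decides the global dynamics when the kernel is completely monotone and the nonlinearity has a negative Schwarzian derivative and is convex, concave, or increasing. On the whole range of linear stability, and at the period-doubling value itself, the fixed point is asymptotically stable and every bounded orbit converges to a fixed point. For an increasing nonlinearity on the real line, the fixed point attracts every orbit. For the Caputo fractional and fractional difference logistic maps of any order $0<\alpha<1$ with time step $h\le1$, the nonzero fixed point attracts all of $(0,1)$ up to and including the first period doubling. We also show that summability of the differences of the kernel is not enough even for the local criterion.
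\keywords{Fractional maps \and global stability \and Schwarzian derivative \and Lyapunov functional}
\end{abstract}

\section{Introduction}
\label{sec:1}

Maps with power-law memory arise from periodically kicked fractional differential equations \cite{TZ,E13}, and maps with falling-factorial memory arise from fractional difference equations. Both belong to the class of generalized fractional maps, whose asymptotic cycles were studied in \cite{E21}.

The linear stability of fractional difference equations was determined in \cite{AA,CGN,MW}. For a generalized fractional map with the nonlinearity $G$, Edelman \cite{E22} proposed the criterion
\begin{equation}
0<G'(x_f)<\frac{\Gamma(\alpha)}{S_2h^\alpha}
\label{crit}
\end{equation}
for a fixed point $x_f$, where $h$ is the time step and $S_2$ is the alternating sum of the kernel. The review \cite{E25} restates this criterion, and recent studies of fractional logistic maps \cite{BCG,CB} also determine stability by linearization. This leaves open the behavior at the upper limit in Eq.~(\ref{crit}). It also leaves open whether asymptotic cycles or bounded chaotic orbits can coexist with a stable fixed point.

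Nonlinear results include Lyapunov theorems for fractional difference systems \cite{JABB}. For numerical schemes, there are decay theorems for dissipative nonlinearities \cite{WXZ} and for small perturbations of linear systems \cite{WZ}. We know of no published result that gives global convergence on the full range (\ref{crit}) for the logistic nonlinearity.

For maps without memory, Allwright \cite{Al} and Singer \cite{Si} showed that local stability implies global stability for unimodal maps with a negative Schwarzian derivative. Global stability under this hypothesis has also been studied for equations with delay \cite{LPRTT,TT}. There the implication can fail, as it does for Clark's equation \cite{JP}.

We prove a theorem of the Allwright--Singer type for fractional maps (Theorem~\ref{T1}). The memory term of our Lyapunov functional is a discrete version of the augmented energy of time-fractional gradient flows \cite{FKW}. Combined with the usual potential $\int G$, this term requires the upper bound in Eq.~(\ref{crit}) to hold for $G'$ on the whole range of the orbit. For the logistic map at the first period doubling, that requirement fails in every neighborhood of $x_f$. We therefore construct a different potential, which increases the functional only on transitions that a maximum principle excludes asymptotically.

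Section~\ref{sec:2} gives three equivalent forms of the map. Section~\ref{sec:3} proves the global criterion. Section~\ref{sec:4} applies it to the logistic and other maps, and Section~\ref{sec:5} concludes. All fractional maps below are of the Caputo type.

\section{Preliminaries}
\label{sec:2}

Let $G$ be a $C^1$ function on an open interval $I$. The generalized fractional map is
\begin{equation}
x_n=x_0-\frac{h^\alpha}{\Gamma(\alpha)}\sum_{k=0}^{n-1}U_\alpha(n-k)G(x_k).
\label{map}
\end{equation}
Its fixed points are the zeros of $G$. A fixed point $x_f$ is \emph{stable} if $\sup_n|x_n-x_f|\to0$ as $x_0\to x_f$. It is \emph{asymptotically stable} if, in addition, $x_n\to x_f$ for all $x_0$ near $x_f$. We call an orbit \emph{bounded} if it stays in a compact subset of $I$.

We assume that the kernel is completely monotone, tends to zero, and is not summable:
\begin{equation}
U_\alpha(n)=\int_{[0,1)}t^{n-1}d\mu_0(t),\qquad \sum_{n\ge1}U_\alpha(n)=\infty,
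\label{ker}
\end{equation}
where $\mu_0$ is a finite positive measure. Fractional maps and fractional difference maps have, respectively,
\[
U_\alpha(n)=n^{\alpha-1},\qquad U_\alpha(n)=\frac{\Gamma(n+\alpha-1)}{\Gamma(n)}.
\]
Both kernels satisfy Eq.~(\ref{ker}). The densities of $\Gamma(1-\alpha)\mu_0$ are $(-\ln t)^{-\alpha}$ and $t^{\alpha-1}(1-t)^{-\alpha}$. We have
\[
S_2=\sum_{n\ge1}(-1)^{n+1}U_\alpha(n)=\int\frac{d\mu_0(t)}{1+t}>0,
\]
and $S_2=2^{-\alpha}\Gamma(\alpha)$ for fractional difference maps \cite{E22}.

Put
\[
u_n=\frac{U_\alpha(n)}{S_2},\quad \mu=\frac{\mu_0}{S_2},\quad H(x)=\frac{S_2h^\alpha}{\Gamma(\alpha)}G(x),\quad y(x)=x-H(x),
\]
and $\hat u(z)=\sum_{n\ge1}u_nz^n$. The map becomes $x_n=x_0-\sum_{k<n}u_{n-k}H(x_k)$, and Eq.~(\ref{crit}) becomes $0<H'(x_f)<1$. We extend every orbit by $x_n=x_0$ for $n<0$ and define, for $0\le t<1$,
\begin{equation}
w_n(t)=\sum_{j\ge0}t^j(x_{n-j}-x_{n-j-1})=x_n-(1-t)\sum_{j\ge1}t^{j-1}x_{n-j}.
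\label{w}
\end{equation}

We use the following result of Liu and Pego \cite[Theorem~1]{LP}. A power series has the form $\int_{[0,1]}(1-tz)^{-1}d\lambda(t)$, with $\lambda$ a finite positive measure, if and only if it extends to a Pick function that is analytic and nonnegative on $(-\infty,1)$. A Pick function is analytic in the upper half-plane and has a nonnegative imaginary part there. Deconvolution of completely monotone sequences by this method is known \cite{LL}.

\begin{lemma}\label{L1}
There are a finite positive measure $\lambda$ on $[0,1)$ with $\int(1+t)^{-1}d\lambda=1/2$, and positive nonincreasing sequences $(p_j)_{j\ge1}$ and $(q_j)_{j\ge1}$, each with sum one, such that every orbit satisfies, for $n\ge1$,
\begin{align}
-H(x_{n-1})&=\int w_n(t)\,d\lambda(t),\label{F1}\\
x_n+u_1H(x_{n-1})&=\sum_{j\ge1}p_jx_{n-j},\label{F2}\\
x_n+H(x_{n-1})&=r_nx_0+\sum_{j=1}^nq_jy(x_{n-j}).\label{F3}
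\end{align}
Here $r_n=\sum_{j>n}q_j$, $q_1=u_1-1$, and $1-\sum_jp_jz^j=u_1z/\hat u(z)$.
\end{lemma}

\begin{proof}
Let $A(z)=\int(1-tz)^{-1}d\mu$, so that $\hat u=zA$ and $A(-1)=1$. The function $(1-z)A(z)$ is positive on $(-\infty,1)$ and maps the upper half-plane into the lower one. Its reciprocal is therefore a Pick function, and
\[
\frac1{(1-z)A(z)}=\int\frac{d\lambda(t)}{1-tz}.
\]
Since $A(1-)=\infty$, the measure $\lambda$ has no atom at $1$. Since $\mu$ has no atom at $1$, the measure $\lambda$ is not concentrated at $0$. Setting $z=-1$ gives $\int(1+t)^{-1}d\lambda=1/2$. Next,
\[
1+\hat u(z)=(1+z)W(z),\qquad W(z)=\int\frac{d\mu(t)}{(1+t)(1-tz)},\qquad W(0)=1.
\]
The same argument gives $1/((1-z)W(z))=\int(1-tz)^{-1}d\nu$, where $\nu$ is a probability measure on $[0,1)$ not concentrated at $0$. Define
\[
p_j=u_1\int t^{j-1}(1-t)\,d\lambda,\qquad q_j=\int t^{j-1}(1-t)\,d\nu.
\]
Then $1-\sum p_jz^j=u_1/A$ and $1-\sum q_jz^j=1/W$.

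Let $\hat x$, $\hat g$, and $\hat y$ be the formal generating series of $x_n-x_0$, $H(x_n)$, and $y(x_n)-x_0$ for $n\ge0$. The map gives $\hat x=-zA\hat g$ and $\hat y=-(1+z)W\hat g$. Comparing coefficients in $\hat x/A=-z\hat g$ yields Eqs.~(\ref{F1}) and (\ref{F2}). Comparing them in $\hat y/W=-(1+z)\hat g$ yields Eq.~(\ref{F3}), and its case $n=1$ gives $q_1=u_1-1$. \qed
\end{proof}

\section{Global stability of the generalized fractional map of the order $0<\alpha<1$}
\label{sec:3}

We begin with instability for the nonlinear map. The next lemma holds for every bounded kernel with $S_2>0$.

\begin{lemma}\label{L2}
If $1+H'(x_f)\hat u(z)$ has a zero $z_0$ with $|z_0|<1$, then $x_f$ is unstable.
\end{lemma}

\begin{proof}
Take $x_f=0$ and write $H(x)=H'(0)x+\psi(x)$. Suppose that an orbit with $x_0\ne0$ stays in a bounded neighborhood of $0$ on which $|\psi(x)|\le\varepsilon|x|$. The generating functions $X$ of $x_n$ and $\Psi$ of $\psi(x_n)$ satisfy
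\[
(1+H'(0)\hat u)X=\frac{x_0}{1-z}-\hat u\Psi,\qquad |z|<1.
\]
Fix a circle $|z|=R\in(|z_0|,1)$ on which $1+H'(0)\hat u\ne0$, and use the $L^2$ norm on it. Parseval's identity gives $\|\Psi\|\le\varepsilon\|X\|$. Hence $\|X\|\le C(|x_0|+\varepsilon\|X\|)$, and $\|X\|\le2C|x_0|$ for small $\varepsilon$. Evaluation at $z_0$ now gives $|x_0|\le C'|\Psi(z_0)|\le C''\varepsilon|x_0|$. The constants do not depend on $\varepsilon$, so this is impossible for small $\varepsilon$. \qed
\end{proof}

Under Eq.~(\ref{ker}) we have $\hat u(0)=0$, $\hat u(-1)=-1$, and $\hat u(1-)=\infty$. Thus $x_f$ is unstable if $H'(x_f)<0$ or $H'(x_f)>1$.

\begin{remark}
Theorem~1 of \cite{E22} asserts the criterion (\ref{crit}) assuming only $\Delta U_\alpha\in l_1$. A stronger hypothesis is needed. Let $U_\alpha(n)=1+\varepsilon n^{\alpha-1}$ for $n=1,2$, and $U_\alpha(n)=\varepsilon n^{\alpha-1}$ for $n\ge3$. This kernel is positive and decreasing, and $0<S_2<\varepsilon$. If $h^\alpha G'(x_f)/\Gamma(\alpha)=2$ and $\varepsilon<1/2$, then Eq.~(\ref{crit}) holds. As $\varepsilon\to0$, however, the function in Lemma~\ref{L2} tends to $1+2z+2z^2$, which vanishes at $(-1\pm i)/2$. By Hurwitz's theorem, $x_f$ is unstable for small $\varepsilon$.
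\end{remark}

We now construct the Lyapunov functional. Let
\[
E_n=\frac12\int t\,w_n(t)^2d\lambda(t),\qquad \Delta_n=x_{n+1}-x_n=w_{n+1}(t)-tw_n(t).
\]
Direct expansion gives
\[
w_{n+1}\Delta_n-\frac{\Delta_n^2}{1+t}=\frac t2(w_{n+1}^2-w_n^2)+\frac{t(1-t)}{2(1+t)}(w_{n+1}+w_n)^2.
\]
Integrating against $\lambda$ and using Eq.~(\ref{F1}), we obtain
\begin{equation}
E_{n+1}-E_n\le-H(x_n)\Delta_n-\tfrac12\Delta_n^2,\qquad n\ge0.
\label{En}
\end{equation}

Let $J\subset I$ be a compact interval containing points $x_f\le\xi$. We call the pair $(J,\xi)$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $y$ is strictly increasing on $J\cap(-\infty,\xi]$, and $y\le y(\xi)$ on $J$;
\item[(A2)] if $x,x'\in J$ and $\xi<x'\le y(\xi)-H(x)$, then $y(x')>y(x)$.
\end{itemize}
Let $a$ be the inverse of $y$ on $J\cap(-\infty,\xi]$, extended continuously to $\mathbb R$ with slope one outside its domain. Define
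\begin{align*}
\Phi(x)&=\frac12H(x)^2+\int_{y(x_f)}^{y(x)}(a(l)-l)\,dl,\\
D(x,x')&=\int_{y(x)}^{y(x')}(x'-a(l))\,dl.
\end{align*}
Since $H^2-y^2=x^2-2xy$, all $x,x'\in I$ satisfy
\begin{align*}
\Phi(x')-\Phi(x)+D(x,x')&=\tfrac12(x'^2-x^2)-y(x)(x'-x)\\
&=H(x)(x'-x)+\tfrac12(x'-x)^2.
\end{align*}
By Eq.~(\ref{En}), the functional $L_n=\Phi(x_n)+E_n$ obeys
\begin{equation}
L_{n+1}-L_n\le-D(x_n,x_{n+1}).
\label{Ln}
\end{equation}

The function $D$ can be negative, but
\begin{equation}
x,x'\in J,\quad x'+H(x)\le y(\xi)\quad\Longrightarrow\quad D(x,x')\ge0,
\label{Dpos}
\end{equation}
with equality only if $x'\le\xi$ and $y(x')=y(x)$. Indeed, if $x'\le\xi$, then $x'=a(y(x'))$, and the integrand has the sign of $y(x')-l$. If $x'>\xi$, then $y(x)<y(x')\le y(\xi)$, and $a(l)\le\xi<x'$ on the interval of integration.

By Eq.~(\ref{F3}), the premise of Eq.~(\ref{Dpos}) holds up to an error that tends to zero. This error need not be summable. We handle it by a level-crossing argument of the kind used for asymptotic pseudotrajectories \cite{Be}.

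\begin{lemma}\label{L3}
Let $(J,\xi)$ be admissible, and let $H$ have finitely many zeros in $J$.

(i) A bounded orbit whose limit points lie in $J$ converges to a zero of $H$.

(ii) If $x_f$ is interior to $J$, is the only zero of $H$ in $J$, and has $H'(x_f)>0$, then $x_f$ is asymptotically stable.
\end{lemma}

\begin{proof}
Consider orbits $x^{(i)}$ and times $n_i\to\infty$ such that all terms up to time $n_i$ lie in one compact subset of $I$. Suppose that $x^{(i)}_{n_i+j}\to X_j\in J$ for every $j\le0$. By Eq.~(\ref{w}) and dominated convergence, $L^{(i)}_{n_i+j}$ has a limit $\Lambda_j$. Eq.~(\ref{F3}) gives
\[
X_j+H(X_{j-1})=\sum_{k\ge1}q_ky(X_{j-k})\le y(\xi).
\]
Eqs.~(\ref{Ln}) and (\ref{Dpos}) then give $\Lambda_j\le\Lambda_{j-1}$.

Suppose that $\Lambda_j$ is constant. Then all $X_j\le\xi$ and $y(X_j)$ is constant, so $X_j\equiv X$. The limits of $w_n(t)$ vanish, and Eq.~(\ref{F1}) shows that
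\begin{equation}
H(X)=0,\qquad \Lambda_j\equiv\Phi(X).
\label{const}
\end{equation}
Call $\ell$ \emph{regular} if it is not a value of $\Phi$ at a zero of $H$ in $J$. For regular $\ell$, it follows that
\begin{equation}
\Lambda_j\le\ell\le\Lambda_0\ \ \text{for all } j<0\quad\text{is impossible.}
\label{cross}
\end{equation}

(i) Every sequence of times $n_i\to\infty$ has a subsequence to which the above applies. In particular, $\limsup(L_{n+1}-L_n)\le0$. Suppose that $L_n$ does not converge. Choose
\[
\liminf L_n<\ell'<\ell<\limsup L_n
\]
with $\ell$ regular. There are times $n_i'\to\infty$ with $L_{n_i'}<\ell'$. Let $n_i$ be the first later time with $L_{n_i}\ge\ell$. Then $n_i-n_i'\to\infty$, and a subsequential limit contradicts Eq.~(\ref{cross}).

Hence $L_n$ converges, and every limit sequence $X_j$ is a constant zero of $H$. Thus $x_{n+1}-x_n\to0$, and all limit points lie in a finite set. The orbit therefore converges.

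(ii) For $l\le y(\xi)$, the difference $a(l)-l$ has the sign of $l-y(x_f)$. Hence $\Phi\ge H^2/2$ on $J$, and $\Phi(x_f)=0$. Take $\varepsilon>0$ so small that, by Eq.~(\ref{F2}), $x_n\in J$ whenever all earlier terms are within $\varepsilon$ of $x_f$. The number
\[
\ell=\min\{\Phi(x):x\in J,\ |x-x_f|\ge\varepsilon\}
\]
is positive and so is regular. If $x_0\in J$ and $L_k<\ell$ for all $k<n$, induction gives $|x_k-x_f|<\varepsilon$ for $k<n$, and $x_n\in J$.

Suppose that orbits with $x_0^{(i)}\to x_f$ reach $L\ge\ell$, for the first time at $n_i$. Continuity in $x_0$ gives $n_i\to\infty$, and we again contradict Eq.~(\ref{cross}). So $x_f$ is stable, and part (i) gives attraction. \qed
\end{proof}

It remains to find admissible pairs. The Schwarzian derivative is
\[
\mathcal SG=\frac{G'''}{G'}-\frac32\Bigl(\frac{G''}{G'}\Bigr)^2,
\]
and $\mathcal SH=\mathcal SG$. We assume:
\begin{itemize}
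\item[(S)] $G$ is convex, or is concave, or has $G'>0$ throughout $I$. On the set $\{G'>0\}$, it is $C^3$ and $\mathcal SG<0$.
\end{itemize}
This hypothesis does not involve $\alpha$, $h$, or the kernel.

Let $0<H'(x_f)\le1$. The set $\{H'>0\}$ is an interval. On it, $\rho=(H')^{-1/2}$ is strictly convex, because $\rho''=-\frac12\rho\,\mathcal SH$. If $H'\le1$ everywhere, then $y$ is strictly increasing, and $(J,\max J)$ is admissible for every compact interval $J\subset I$ containing $x_f$.

Otherwise $\{H'>1\}=\{\rho<1\}$ is a nonempty interval that does not contain $x_f$. The reflection $x\mapsto-x$, which replaces $H(x)$ by $-H(-x)$, preserves the form of the map and (S). We may thus assume that this interval lies to the right of $x_f$. Then $H$ is convex or has $H'>0$ throughout. Let $\xi$ be the left endpoint of the interval. We have
\[
\xi\ge x_f,\qquad H(\xi)\ge0,\qquad H'(\xi)=1,
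\]
with $H'<1$ to the left of $\xi$ and $H'>0$ to the right of $x_f$.

The next lemma rests on the classical expansion of cross-ratios by maps with a negative Schwarzian derivative.

\begin{lemma}\label{L4}
Let $x<\xi<x'$, $A=H(\xi)-H(x)$, and $B=H(x')-H(\xi)$. If $\min(x'-\xi,B)\le A$, then $y(x')>y(x)$.
\end{lemma}

\begin{proof}
Put $d=\xi-x$ and $d'=x'-\xi$. Then $B>0$ and $0<A<d$, and we must prove that $A+B<d+d'$. This is clear if $B\le d'$. We may therefore assume $d'\le A$.

Since $A>0$ and $H$ is convex or increasing, $H(t)\ne H(\xi)$ for $t\in[x,x']\setminus\{\xi\}$. The function
\[
\varphi(t)=\frac1{H(t)-H(\xi)}-\frac1{t-\xi}
\]
extends continuously to $t=\xi$. For $t\ne\xi$, the inequality $\varphi'(t)>0$ is equivalent to
\[
H'(t)<\Bigl(\frac{H(t)-H(\xi)}{t-\xi}\Bigr)^2.
\]
This is obvious if $H'(t)\le0$. If $H'(t)>0$, then $\rho$ lies strictly below its chord between $t$ and $\xi$. The mean of $H'=\rho^{-2}$ over that segment therefore exceeds $1/(\rho(t)\rho(\xi))=\sqrt{H'(t)}$, and the inequality holds again. Thus $\varphi(x')>\varphi(x)$, that is,
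\[
\frac1A+\frac1B>\frac1d+\frac1{d'}.
\]
If $A+B\ge d+d'$, then $d'\le A\le d$ and the convexity of $1/t$ give
\[
\frac1A+\frac1B\le\frac1A+\frac1{d+d'-A}\le\frac1d+\frac1{d'},
\]
which is a contradiction. \qed
\end{proof}

Condition (A2) follows on every interval. Indeed, $\xi<x'\le y(\xi)-H(x)$ gives
\[
0<x'-\xi\le-H(\xi)-H(x)\le H(\xi)-H(x).
\]
Hence $x<\xi$, and Lemma~\ref{L4} applies.

To verify (A1), take a bounded orbit and put
\[
m=\liminf x_n,\qquad M=\limsup x_n,\qquad J=[\min(m,x_f),\max(M,\xi)].
\]
The function $y$ increases up to $\xi$, then decreases, and possibly increases again. The last phase is absent if $H$ is convex. Thus (A1) can fail only if $H$ is increasing, $M>\xi$, and $y(M)>y(\xi)$. Suppose that this happens.

Then $y(M)$ is the maximum of $y$ on $[m,M]$. Pass to the limit in Eq.~(\ref{F3}) along times with $x_n\to M$ and $x_{n-1}\to x$. We obtain
\[
H(M)+H(x)\le q_1(y(x)-y(M))\le0.
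\]
Since $H(M)>0$, we have $m\le x<x_f$, and so $y(x)<y(M)$. Therefore
\begin{equation}
H(M)+H(m)<0.
\label{mM}
\end{equation}
For $x'\in(\xi,M]$, this implies $H(x')-H(\xi)\le H(\xi)-H(m)$, and Lemma~\ref{L4} gives $y(x')>y(m)$. Hence $y(m)$ is the minimum of $y$ on $[m,M]$. Along times with $x_n\to m$, Eq.~(\ref{F3}) now gives $m+H(M)\ge y(m)$. This contradicts Eq.~(\ref{mM}), so $(J,\xi)$ is admissible.

Under (S), $H$ has at most two zeros, and Lemma~\ref{L3}(i) shows that the orbit converges. Finally, let $J$ be a small interval centered at $x_f$. If $\xi=x_f$, then $(J,\xi)$ is admissible. In all other cases $(J,\max J)$ is admissible. Lemma~\ref{L3}(ii) gives asymptotic stability. Together with Lemma~\ref{L2}, this proves our main result.

\begin{theorem}\label{T1}
Let the kernel satisfy Eq.~(\ref{ker}), let $G$ satisfy (S), and let $x_f$ be a fixed point with $G'(x_f)\ne0$. If
\begin{equation}
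0<G'(x_f)\le\frac{\Gamma(\alpha)}{S_2h^\alpha},
\label{main}
\end{equation}
then $x_f$ is asymptotically stable, and every bounded orbit of the map (\ref{map}) converges to a fixed point. If Eq.~(\ref{main}) fails, then $x_f$ is unstable.
\end{theorem}

\begin{corollary}\label{C1}
Let the kernel satisfy Eq.~(\ref{ker}). Let $G\in C^3(\mathbb R)$ have $G'>0$, $\mathcal SG<0$, and a zero $x_f$. Then $x_f$ is stable and attracts every $x_0\in\mathbb R$ if and only if Eq.~(\ref{main}) holds.
\end{corollary}

\begin{proof}
It suffices to show that all orbits are bounded. Take $x_f=0$. The strictly convex function $\rho$ grows at least linearly in one direction, so $H$ is bounded on one side. After a reflection, $H\ge-C$ for some $C>0$.

Suppose that $n\ge1$ and $x_n$ exceeds all earlier terms. Eq.~(\ref{F2}) forces $H(x_{n-1})<0$, so $x_{n-1}<0$. The same equation then gives $x_n\le(1-p_1)x_n+u_1C$, that is, $x_n\le u_1C/p_1$. Hence $x_n$ and $H(x_n)$ are bounded above. The same argument, applied to terms smaller than all earlier ones, bounds the orbit below. \qed
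\end{proof}

\section{Generalized fractional logistic and other maps, $0<\alpha<1$}
\label{sec:4}

\subsection{Generalized fractional logistic map, $0<\alpha<1$}
\label{sec:4.1}

Let $G(x)=x-Kx(1-x)$ with $K>1$. This function is convex, and $\mathcal SG=-\frac32(G''/G')^2<0$. At $x_f=(K-1)/K$ we have $G'(x_f)=K-1$, so Eq.~(\ref{main}) reads
\[
1<K\le K_1=1+\frac{\Gamma(\alpha)}{S_2h^\alpha}.
\]
For the fractional difference map, $K_1=1+(2/h)^\alpha$.

To apply Theorem~\ref{T1} to a given $x_0$, we must bound its orbit. The interval $(0,1)$ need not be invariant. For example, the fractional difference map with $h=1$, $K=2$, and $x_0=0.9$ has $x_3<0$ for all small $\alpha$, because it tends to $x_{n+1}=x_0+x_n(1-2x_n)$ as $\alpha\to0$. We will show that the orbit recovers from every such excursion.

\begin{theorem}\label{T2}
Let $1<K\le K_1$.

(i) For every kernel satisfying Eq.~(\ref{ker}), $x_f$ is asymptotically stable, and each orbit tends to $x_f$, to $0$, or to $-\infty$.

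(ii) For the fractional and fractional difference maps, $x_n\to x_f$ whenever
\[
0<x_0<x_*=x_f+\frac1{\gamma K},\qquad \gamma=\frac{h^\alpha U_\alpha(1)}{\Gamma(\alpha)}.
\]
If $h\le1$, this interval contains $(0,1)$.
\end{theorem}

\begin{proof}
(i) Since $y$ is bounded above, Eq.~(\ref{F3}) gives $x_n\le C-H(x_{n-1})$ for some $C$. The orbit is thus bounded above, and it decreases to $-\infty$ once a term is sufficiently negative. In all other cases Theorem~\ref{T1} applies.

(ii) If $h\le1$, then $\gamma\le1$ for both kernels, and $x_*\ge1$. In general, we measure $x$ in units of $x_*$ and put
\[
\kappa=1+\gamma(K-1),\qquad s=u_1,\qquad p=p_1,\qquad \epsilon=1-p.
\]
Then $sH(x)=x-\kappa x(1-x)$ and $1<\kappa\le1+s$. Also $0<x_0<1$ and $x_1=\kappa x_0(1-x_0)>0$. Eq.~(\ref{F2}) becomes
\begin{equation}
x_n=f(x_{n-1})+v_n,\qquad f(x)=\kappa x(1-x)-\epsilon x,\qquad v_n=\sum_{j\ge2}p_jx_{n-j}.
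\label{fv}
\end{equation}

\emph{Step 1: the kernels.} The probability measure $\mu/s$ has mean $u_2/u_1=p$, and the integral of $1/(1+t)$ against it is $1/s$. Jensen's inequality and $1/(1+t)\le1-t/2$ give
\[
\frac1{1+p}\le\frac1s\le1-\frac p2.
\]
Hence $\kappa\le2+p$, and $s\ge4/3$ when $p\ge1/2$.

For the fractional map, $p=2^{\alpha-1}>1/2$. Moreover, $p_2=3^{\alpha-1}-4^{\alpha-1}\le p\epsilon/2$ by the convexity of $n^{\alpha-1}$. For the fractional difference map, $1-\sum p_jz^j=(1-z)^\alpha$. In this case $p=\alpha$, $p_2=p\epsilon/2$, $s=2^p\ge1+2p/3$, and
\begin{equation}
\frac{p_{j+1}}{p_j}=\frac{j-p}{j+1}\ge\frac{1+\epsilon}3\ge\frac23\epsilon,\qquad j\ge2.
\label{ratio}
\end{equation}
Only the fractional difference map can have $p<1/2$.

\emph{Step 2: an upper bound.} We have
\[
\max y=\frac{(\kappa+s-1)^2}{4\kappa s}\le\frac s{1+s},\qquad
\max(-H)=\frac{(\kappa-1)^2}{4\kappa s}\le\frac s{4(1+s)}.
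\]
Using $x_0<1$ and $r_n\le r_1=2-s$ in Eq.~(\ref{F3}), we find
\[
x_n\le\frac{2}{1+s}+\frac{s}{4(1+s)}=\frac14+\frac7{4(1+s)},\qquad n\ge1.
\]
Consequently $x_n\le b$ for all $n$, where
\[
b=1\ \ \text{if } p\ge\tfrac12,\qquad b=\tfrac98-\tfrac p4\ \ \text{if } p<\tfrac12.
\]
The second case follows from $(2+2p/3)(7-2p)\ge14$.

\emph{Step 3: a lower bound.} Since $p_j$ is nonincreasing,
\[
v_{n+1}-v_n=p_2x_{n-1}-\sum_{j\ge2}(p_j-p_{j+1})x_{n-j}\ge-p_2(b-x_{n-1}).
\]
With Eq.~(\ref{fv}), this gives, for $n\ge1$,
\begin{align}
x_{n+1}&\ge x_n+f(x_n)-f(x_{n-1})-p_2(b-x_{n-1})\label{low1}\\
&\ge x_n+f(x_n)-\delta,\label{low2}
\end{align}
where
\[
\delta=\max_x\Bigl[f(x)+\frac{p\epsilon}2(b-x)\Bigr]
=\frac{(\kappa-\epsilon-p\epsilon/2)^2}{4\kappa}+\frac{p\epsilon b}2.
\]
The number $\delta$ is convex in $\kappa$. At $\kappa=1$, it is at most $p^2/4+9p/16<p$. At $\kappa=2+p$, we have $16\delta=(1+p)^2(2+p)+8p\epsilon b$, so that
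\begin{align*}
16(\delta-p)&=2-3p-4p^2+p^3<0 &&\text{if } p\ge\tfrac12,\\
16(\delta-p)&\le2-2p-5p^2+p^3\le2\epsilon &&\text{if } p<\tfrac12.
\end{align*}
By convexity, for $1<\kappa\le2+p$,
\begin{equation}
\delta<p\ \ \text{if } p\ge\tfrac12,\qquad
\delta-p\le\frac\epsilon8\min(1,\kappa-1)\ \ \text{if } p<\tfrac12.
\label{delta}
\end{equation}

\emph{Step 4: excursions.} We claim that $x_{n+1}\le0$ implies
\begin{equation}
p<\tfrac12,\qquad x_n\ge\tfrac78,\qquad |x_{n+1}|\le\tfrac{13}{32}\epsilon,\qquad x_{n+2}>0.
\label{claim}
\end{equation}
Assume the claim for all earlier nonpositive terms, and let $x_{n+1}=-e\le0$. Then $n\ge1$ and $x_n>0$. In the sum $v_{n+1}$, pair each nonpositive term with its predecessor. Every pair contributes a positive amount, by Eq.~(\ref{ratio}) and $\frac23\cdot\frac78>\frac{13}{32}$. Hence $v_{n+1}>0$, and so $f(x_n)<0$. This means that $\kappa x_n-p>\kappa-1>0$.

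Write $x_n=1+\tau$. Eq.~(\ref{low2}) reads
\[
0\le e\le\tau(\kappa x_n-p)+\delta-p.
\]
If $p\ge1/2$, then $\tau\le0$, and this contradicts Eq.~(\ref{delta}). So $p<1/2$. If $\tau<0$, Eq.~(\ref{delta}) gives $\tau\ge-\epsilon/8$ and $e\le\epsilon/8$. If $\tau\ge0$, then $\tau\le(1-2p)/8$ and $\kappa x_n-p\le(2+p)b-p\le9/4$. In both cases
\[
x_n\ge1-\frac\epsilon8,\qquad
e\le\frac9{32}(1-2p)+\frac\epsilon8=\frac{13-22p}{32}\le\frac{13}{32}\epsilon.
\]

Now apply Eq.~(\ref{low1}) at time $n+1$, and use $-f(x_n)\ge x_n+e-\delta$ from Eq.~(\ref{low2}):
\[
x_{n+2}\ge x_n-\delta-p_2(b-x_n)-e(p+\kappa-1+\kappa e).
\]
Here
\[
x_n-\delta\ge\frac34\epsilon,\qquad p_2(b-x_n)\le\frac p8,\qquad
p+\kappa-1+\kappa e\le\frac{58+33p}{32}.
\]
Therefore
\[
x_{n+2}\ge\frac{3(1-p)}4-\frac p8-\frac{(13-22p)(58+33p)}{1024}
=\frac{14-49p+726p^2}{1024}>0.
\]
This proves Eq.~(\ref{claim}).

The orbit is thus bounded, and it converges to a fixed point by part (i). Suppose that the limit is $0$. By Eq.~(\ref{claim}), all late terms are positive, so $H(x_n)<0$ for large $n$. Since $u_n\to0$, Eq.~(\ref{map}) then gives $\liminf x_n\ge x_0>0$, a contradiction. \qed
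\end{proof}

For $K>K_1$, the point $x_f$ is unstable by Lemma~\ref{L2}. Hence, for both kernels and $h\le1$, it is stable and attracts $(0,1)$ exactly when $K\le K_1$.

\subsection{Generalized fractional exponential and sigmoidal maps, $0<\alpha<1$}
\label{sec:4.2}

Let $K>0$. The increasing functions $G(x)=K(e^x-1)$ and $G(x)=K\tanh x-c$, with $|c|<K$, have the Schwarzian derivatives $-1/2$ and $-2$. The first is the Ricker nonlinearity in the logarithm of the population size. By Corollary~\ref{C1}, their fixed points are stable and attract every real $x_0$ if and only if, respectively,
\[
K\le\frac{\Gamma(\alpha)}{S_2h^\alpha},\qquad
K-\frac{c^2}{K}\le\frac{\Gamma(\alpha)}{S_2h^\alpha}.
\]
For fractional difference maps, the right-hand sides equal $(2/h)^\alpha$.

\section{Conclusion}
\label{sec:5}

For completely monotone kernels and nonlinearities satisfying (S), Eq.~(\ref{main}) is an exact criterion for nonlinear stability, and it forces every bounded orbit to converge. In this class, neither an asymptotic cycle nor a bounded chaotic orbit can coexist with the stable fixed point, even at the period-doubling value.

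Hypothesis (S) does not cover every function with a negative Schwarzian derivative. If such a function is neither monotone, convex, nor concave, Lemma~\ref{L3} still applies whenever an admissible pair exists, but we have not proved that one always does. We also have not determined the rate of convergence at the upper limit in Eq.~(\ref{main}).

\begin{thebibliography}{99}

\bibitem{TZ} Tarasov, V.E., Zaslavsky, G.M.: Fractional equations of kicked systems and discrete maps. J. Phys. A 41, 435101 (2008)

\bibitem{E13} Edelman, M.: Universal fractional map and cascade of bifurcations type attractors. Chaos 23, 033127 (2013)

\bibitem{E21} Edelman, M.: Cycles in asymptotically stable and chaotic fractional maps. Nonlinear Dyn. 104 (2021); arXiv:2010.12924

\bibitem{AA} Abu-Saris, R., Al-Mdallal, Q.: On the asymptotic stability of linear system of fractional-order difference equations. Fract. Calc. Appl. Anal. 16, 613--629 (2013)

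\bibitem{CGN} \v Cerm\'ak, J., Gy\H ori, I., Nechv\'atal, L.: On explicit stability conditions for a linear fractional difference system. Fract. Calc. Appl. Anal. 18, 651--672 (2015)

\bibitem{MW} Mozyrska, D., Wyrwas, M.: The Z-transform method and delta type fractional difference operators. Discrete Dyn. Nat. Soc. 2015, 852734 (2015)

\bibitem{E22} Edelman, M.: Stability of fixed points in generalized fractional maps of the orders $0<\alpha<1$. arXiv:2209.01719

\bibitem{E25} Edelman, M.: On fractional generalizations of the logistic map and their applications. arXiv:2503.13256

\bibitem{BCG} Bhalekar, S., Chevala, J., Gade, P.M.: Dynamical analysis of fractional order generalized logistic map. arXiv:2409.07174

\bibitem{CB} Chevala, J., Bhalekar, S.: Stability regions and bifurcations for higher-order fractional difference equations. arXiv:2603.23090

\bibitem{JABB} Jarad, F., Abdeljawad, T., Baleanu, D., Bi\c cen, K.: On the stability of some discrete fractional nonautonomous systems. Abstr. Appl. Anal. 2012, 476581 (2012)

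\bibitem{WXZ} Wang, D., Xiao, A., Zou, J.: Long-time behavior of numerical solutions to nonlinear fractional ODEs. arXiv:1806.03641

\bibitem{WZ} Wang, D., Zou, J.: Mittag--Leffler stability of numerical solutions to time fractional ODEs. arXiv:2108.09620

\bibitem{Al} Allwright, D.J.: Hypergraphic functions and bifurcations in recurrence relations. SIAM J. Appl. Math. 34, 687--691 (1978)

\bibitem{Si} Singer, D.: Stable orbits and bifurcation of maps of the interval. SIAM J. Appl. Math. 35, 260--267 (1978)

\bibitem{LPRTT} Liz, E., Pinto, M., Robledo, G., Trofimchuk, S., Tkachenko, V.: Wright type delay differential equations with negative Schwarzian. Discrete Contin. Dyn. Syst. 9, 309--321 (2003)

\bibitem{TT} Tkachenko, V., Trofimchuk, S.: Global stability in difference equations satisfying the generalized Yorke condition. J. Math. Anal. Appl. 303, 173--187 (2005)

\bibitem{JP} Jim\'enez L\'opez, V., Parre\~no, E.: L.A.S. and negative Schwarzian derivative do not imply G.A.S. in Clark's equation. J. Dynam. Differential Equations 28, 339--374 (2016)

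\bibitem{FKW} Fritz, M., Khristenko, U., Wohlmuth, B.: Equivalence between a time-fractional and an integer-order gradient flow: the memory effect reflected in the energy. arXiv:2106.10985

\bibitem{LP} Liu, J.-G., Pego, R.L.: On generating functions of Hausdorff moment sequences. Trans. Amer. Math. Soc. 368, 8499--8518 (2016); version with corrigendum, arXiv:1401.8052

\bibitem{LL} Li, L., Liu, J.-G.: A note on deconvolution with completely monotone sequences and discrete fractional calculus. Quart. Appl. Math. 76, 189--198 (2018)

\bibitem{Be} Bena\"im, M.: Dynamics of stochastic approximation algorithms. In: S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709, pp. 1--68. Springer (1999)

\end{thebibliography}

\end{document}
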